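\documentclass{article}
\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage[margin=3cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\se}{\subseteq}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{question}{Question}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{defn}{section}
\newtheorem{alg}{Algorithm}
\numberwithin{alg}{section}

\begin{document}

\title{Road colourings and the embedding problem for one-sided subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Krieger's theorem says when a two-sided subshift embeds in a full shift. Its one-sided counterpart is one of Boyle's open problems in symbolic dynamics. We prove one-sided embedding theorems for the full shift on $d$ symbols, with sharp thresholds. A subshift of entropy less than $\frac12\log d$ embeds if and only if no point has more than $d$ preimages and the numbers of periodic points allow it. The constant $\frac12$ is optimal. For mixing shifts of finite type with at most $D$ preimages, the periodic point condition is always sufficient exactly when $d\geq 2D-1$. At $d=2D-1$ we use the road colouring theorem to give a necessary and sufficient condition for arbitrary subshifts. Beyond the thresholds we find a further obstruction, but not a full criterion.
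\end{abstract}

\section{Introduction}

\subsection{Background: from two-sided to one-sided embeddings}

This paper is about the embedding problem for one-sided subshifts. The two-sided problem was solved by Krieger \cite{Kri}: a subshift embeds in a mixing shift of finite type (SFT) of larger entropy if and only if the target has at least as many points of each least period. For one-sided SFTs, conjugacy is well understood, by Williams' amalgamation theorem \cite{Wil}, and so is much of the structure of the automorphism group \cite{BFK}. Embedding is not, and Boyle lists it as an open problem in \cite[\S 20]{Boy}.

The difficulty is that a one-sided embedding must inject the tree of preimages of each point into that of its image. An encoder therefore has to emit one symbol for each symbol it reads, distinct symbols for distinct inputs, with no look-ahead. The block-by-block coding in Krieger's proof is not available.

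The same constraint appears in the road problem, posed by Adler-Goodwyn-Weiss \cite{AGW} and solved by Trahtman \cite{Tra}. A road colouring is an encoder with no look-ahead, and a synchronizing one is injective almost everywhere. More generally, Kowalski \cite{Kow} showed that an ergodic endomorphism with a finite one-sided generator has one with at most one more symbol than the number of preimages. An embedding has to be injective everywhere, and we will see that this can nearly double the number of symbols.

\subsection{Main ideas and contributions}

We prove three results about embeddings in the full shift on $d$ symbols.

First, we identify a hypothesis, \emph{separability}, that plays the role of Krieger's strict entropy inequality. A separable subshift embeds if and only if it satisfies the periodic point condition (Theorem \ref{thm-sep}). This solves the problem for all subshifts of entropy less than $\frac12\log d$, and for all subshifts with at most $d/2$ preimages (Corollary \ref{cor-half}). Second, we solve the problem for subshifts with at most $(d+1)/2$ preimages when $d$ is odd. Here a synchronization condition is needed as well (Theorem \ref{thm-crit}). Third, we show that both thresholds are sharp, even for mixing SFTs (Theorem \ref{thm-sharp}). We know of no earlier one-sided embedding theorem of this generality.

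The method shares its focus on pairs with MacDonald's treatment of the road problem \cite{Mac}, which develops the stability relation of \cite{CKK} for right-resolving graph homomorphisms. There, synchronization is reduced to a property of pairs, read off from the fiber product of a map with itself. A stable pair can be created by changing the labels at one vertex to match those at another \cite[\S 3.2]{Mac}.

We too relabel one member of a pair in response to the other, but we do so along a whole path, and we aim for disagreement. Since only one member is changed, the two paths need not agree on when the relabelling begins. This lets us dispense with look-ahead. In the borderline case some agreement is unavoidable, and we steer it into a synchronizing word supplied by Trahtman's theorem. The markers, and the separate treatment of short periodic orbits, follow Krieger.

We do not solve Boyle's problem in full. We treat only full shifts as targets, and for these a range of non-separable subshifts remains (\S\ref{sec-comput}).

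\subsection{Organization of the paper}

In \S\ref{sec-defs} we fix notation and pass from subshifts to labelled graphs. In \S\ref{sec-pairs} we introduce separability and an obstruction to embedding. The main theorems are stated in \S\ref{sec-main}, and \S\ref{sec-comput} discusses algorithms and the remaining cases. The reductions and examples are deferred to \S\ref{sec-proofs}, and the construction of the embedding to \S\ref{sec-constr}.

\section{Subshifts, graphs and labellings}\label{sec-defs}

\subsection{Basic definitions}

We write one-sided sequences as left-infinite, $x=\cdots x_{-2}x_{-1}$, and the shift $\sigma$ deletes the last symbol. A \emph{subshift} is a nonempty closed set $S$ of such sequences over a finite alphabet, with $\sigma S\se S$. Its \emph{blocks} are the words occurring in its points, and $h(S)$ is their exponential growth rate. An \emph{embedding} is a continuous injection commuting with $\sigma$. Throughout, $A$ is an alphabet of $d\geq2$ \emph{letters}, and $\Sigma_d$ is the full shift over $A$.

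The preimages of $x\in S$ are its one-symbol extensions in $S$. Let $D(S)$ be the largest number of preimages of a point, and let $q_n(S)$ be the number of points of least period $n$. If $S$ embeds in $\Sigma_d$, then $D(S)\leq d$ and
\begin{equation}\tag{P}
q_n(S)\leq q_n(\Sigma_d)\quad\text{for all } n\geq1 .
\end{equation}
At most $2d^{n/2}$ words of length $n$ are proper powers, so $q_n(\Sigma_d)\geq d^n-2d^{n/2}$.

Let $T_m(x)$ be the tree of words $v$ with $|v|\leq m$ and $xv\in S$. A \emph{tree code} on such a tree is an injective map into the words over $A$ that preserves lengths and prefixes.

Graphs are finite and directed, and may have loops, parallel edges and sinks. For a vertex $I\in V(G)$, let $E_I(G)$ be the set of edges leaving $I$, and let $T_m(I)$ be the tree of paths from $I$ of length at most $m$. We write $X_G^-$ and $X_G$ for the spaces of left-infinite and bi-infinite edge paths. We say that $G$ satisfies (P) if $X_G^-$ does. A path $x$ is \emph{at} the source of the edge $x_\tau$ at time $\tau$.

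\subsection{Labellings}

\begin{defn}[labellings and colourings]
A \emph{labelling} at $I$ is an injection $E_I(G)\to A$. A \emph{colouring} of $G$ is a choice of labelling at every vertex. A word $w$ is \emph{synchronizing} for a colouring if all paths with colour word $w$ end at the same vertex. We allow there to be no such path.
\end{defn}

Any word containing a synchronizing word is synchronizing.

\begin{thm}[Trahtman \cite{Tra}]\label{thm-road}
A strongly connected aperiodic graph of constant out-degree $D$ has a colouring by $D$ letters with a synchronizing word over those letters.
\end{thm}

\begin{defn}[sliding labelling]
A \emph{sliding labelling} of memory $r\geq1$ assigns to each path of length $r$ a labelling at its terminal vertex.
\end{defn}

A sliding labelling gives continuous shift-commuting maps $X_G^-\to\Sigma_d$ and $X_G\to A^{\Z}$: each edge is labelled according to the $r$ edges before it. Although the encoder cannot look ahead, the next lemma allows the decoder to do so. See \S\ref{subsec-basic} for the proof.

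\begin{lemma}\label{lemma-two-sided}
If a sliding labelling is injective on $X_G$, then it embeds $X_G^-$ in $\Sigma_d$.
\end{lemma}

\section{Pairs of preimage trees}\label{sec-pairs}

\subsection{Separability}

\begin{defn}[separability]
A subshift $S$ is \emph{$d$-separable} if there is $m\geq1$ such that, for all $x,x'\in S$, there are tree codes on $T_m(x)$ and $T_m(x')$ with no common value of length $m$. The case $x=x'$ is included. A graph is \emph{$d$-separable} if the same holds for the trees $T_m(I)$ and $T_m(I')$, for all vertices $I,I'$.
\end{defn}

\begin{prop}\label{prop-sep}
A subshift $S$ is $d$-separable if $2D(S)\leq d$, or if $D(S)\leq d$ and $h(S)<\frac12\log d$.
\end{prop}

\begin{proof}
In the first case take $m=1$ and use disjoint sets of letters.

In the second, choose $m$ so that the number $B$ of blocks of length $m$ satisfies $B^2<d^m$. Since $D(S)\leq d$, there are tree codes on $T_m(x)$ and $T_m(x')$. Compose one of them with a uniformly random automorphism of the rooted tree of words of length at most $m$ over $A$. The expected number of common values of length $m$ is at most $B^2d^{-m}<1$, so some choice has none.
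\end{proof}

\subsection{An obstruction}

When two trees cannot be separated, an embedding must eventually merge the paths on which their labels agree. This is not always possible.

\begin{defn}[trap]
A \emph{trap} in $G$ is a nonempty set $F$ of pairs of distinct vertices with the following property. For every $(I,I')\in F$ and all labellings at $I$ and $I'$, there are edges leaving $I$ and $I'$ that carry the same letter and whose targets form a pair in $F$.
\end{defn}

\begin{prop}\label{prop-trap}
If a strongly connected graph $G$ has a trap, then $X_G^-$ does not embed in $\Sigma_d$.
\end{prop}

\begin{proof}
Suppose that $\varphi$ is an embedding. Each $x\in X_G^-$ defines a labelling at its terminal vertex, sending $e$ to the last letter of $\varphi(xe)$. Start with two points whose terminal vertices form a pair in the trap, and extend both $n$ times using the trap property. The resulting points end at distinct vertices, but their images have the same last $n$ letters. For large $n$ this contradicts the uniform continuity of $\varphi^{-1}$.
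\end{proof}

\section{The embedding theorems}\label{sec-main}

\subsection{Separable subshifts}

\begin{thm}\label{thm-sep}
A $d$-separable subshift embeds in $\Sigma_d$ if and only if it satisfies \textup{(P)}.
\end{thm}

Together with Proposition \ref{prop-sep}, this gives the following.

\begin{cor}\label{cor-half}
Let $S$ be a subshift with $h(S)<\frac12\log d$ or $2D(S)\leq d$. Then $S$ embeds in $\Sigma_d$ if and only if $D(S)\leq d$ and \textup{(P)} holds.
\end{cor}

For example, an infinite minimal subshift of zero entropy embeds in $\Sigma_d$ if and only if no point has more than $d$ preimages. Separability is also exactly the condition for there to be room for a second copy.

\begin{cor}
For any subshift $S$, the disjoint union $S\sqcup S$ embeds in $\Sigma_d$ if and only if $S$ is $d$-separable and $2q_n(S)\leq q_n(\Sigma_d)$ for all $n$.
\end{cor}

\begin{proof}
If $S$ is $d$-separable, so is $S\sqcup S$, and Theorem \ref{thm-sep} applies. Conversely, let $\varphi_1,\varphi_2$ be embeddings of $S$ with disjoint images. By compactness, the images have no common block of some length $m$. Sending $v$ to the last $|v|$ letters of $\varphi_i(xv)$ defines the required tree codes. The condition on periodic points is clearly necessary.
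\end{proof}

\subsection{The borderline case}

Suppose that $D(S)\leq D$. Call $x\in S$ \emph{full} if it has $D^m$ extensions of length $m$, for every $m$. Say that $x,x'\in S$ \emph{can meet} if, for every $r$, there are words $v,v'$ of equal length such that $xv$ and $x'v'$ lie in $S$ and have the same last $r$ symbols.

\begin{thm}\label{thm-crit}
Let $D\geq2$ and $d=2D-1$, and let $S$ be a subshift with $D(S)\leq D$. Then $S$ embeds in $\Sigma_d$ if and only if \textup{(P)} holds and any two full points of $S$ can meet.
\end{thm}

Theorems \ref{thm-sep} and \ref{thm-crit} are deduced in \S\ref{subsec-reduce} from the following statement about graphs, which is proved in \S\ref{sec-constr}.

\begin{thm}\label{thm-graph}
Let $G$ be a graph that contains a cycle and satisfies \textup{(P)}. Suppose that one of the following holds.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $G$ is $d$-separable.
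\item $d=2D-1$ with $D\geq 2$, and $G$ has a colouring by $D$ letters with a synchronizing word over those letters.
\end{enumerate}
Then $G$ has a sliding labelling that is injective on $X_G$.
\end{thm}

\subsection{Sharpness}

See \S\ref{subsec-examples} for the proof of the next theorem.

\begin{thm}\label{thm-sharp}
In each of the following situations there is a mixing SFT $S$ that satisfies \textup{(P)} but does not embed in $\Sigma_d$.
\begin{enumerate}
\item $D(S)=d$ and $h(S)<(\frac12+\varepsilon)\log d$, for any given $d\geq2$ and $\varepsilon>0$.
\item Every point of $S$ has exactly $D$ preimages, for any given $D<d\leq 2D-2$.
\end{enumerate}
\end{thm}

\begin{cor}
Let $2\leq D\leq d$. The condition \textup{(P)} implies embedding in $\Sigma_d$ for all mixing SFTs $S$ with $D(S)\leq D$ and $h(S)<\log d$ if and only if $d\geq 2D-1$.
\end{cor}

\begin{proof}
Any two points of a mixing SFT can meet. Apply Corollary \ref{cor-half} if $d\geq2D$, Theorem \ref{thm-crit} if $d=2D-1$, and Theorem \ref{thm-sharp} otherwise.
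\end{proof}

\section{Computing with pairs}\label{sec-comput}

Separability of a graph can be decided by a search through pairs of vertices, as stability is in \cite[\S 7.1]{Mac}.

\begin{alg}\label{alg-sep}
Decide whether a graph is $d$-separable.
\begin{enumerate}
\item Input: a graph $G$ with out-degrees at most $d$. Set $Z_0=\emptyset$.
\item Put $(I,I')$ in $Z_{j+1}$ if there is a matching between $E_I(G)$ and $E_{I'}(G)$, of size at least $|E_I(G)|+|E_{I'}(G)|-d$, such that the targets of any two matched edges form a pair in $Z_j$.
\item Repeat until $Z_{j+1}=Z_j$. Output: whether $Z_j=V(G)^2$.
\end{enumerate}
\end{alg}

The matchings of the stated size are exactly the patterns of shared letters that two labellings can have. By induction, $(I,I')\in Z_j$ if and only if $T_j(I)$ and $T_j(I')$ have tree codes with no common value of length $j$. The sets $Z_j$ increase, and step 2 is a bipartite matching problem, so the algorithm runs in polynomial time.

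If the diagonal is added to every $Z_j$, then the complement of the final set is the union of all traps. When every out-degree equals $d$, this version is Williams' amalgamation test for conjugacy with $\Sigma_d$. This suggests a common extension of his theorem and ours, which we have not been able to prove or refute.

\begin{question}
Let $G$ be strongly connected, with out-degrees at most $d$. If $G$ satisfies \textup{(P)} and has no trap, does $X_G^-$ embed in $\Sigma_d$?
\end{question}

\section{Proofs of the reductions and examples}\label{sec-proofs}

\subsection{Proof of Lemma \ref{lemma-two-sided}, and Markov approximations}\label{subsec-basic}

\begin{proof}[Proof of Lemma \ref{lemma-two-sided}]
There is $n$ such that any two paths with the same letters on $[-n,n]$ have the same edge at time $0$. Otherwise a limit of counterexamples would contradict injectivity on $X_G$. Hence two left-infinite paths with the same image agree except possibly in their last $n$ edges. At the first place where they differed, they would be using the same labelling, and so would receive different letters. They are therefore equal.
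\end{proof}

Given $S$, let $G_k$ be the graph whose vertices are the blocks of length $k$ and whose edges are the blocks of length $k+1$, each joining its prefix to its suffix. Then $G_k$ contains a cycle, and $S$ embeds in $X^-_{G_k}$. We identify a path from a given vertex with the word of symbols that it appends. Viewed as sets of sequences of symbols, the $X^-_{G_k}$ decrease to $S$.

\begin{lemma}\label{lemma-approx}
\leavevmode
\begin{enumerate}
\item Suppose that vertices $I_k\in V(G_k)$ converge to $x\in S$ along a subsequence. For each $m$, we have $T_m(I_k)\se T_m(x)$ for all large $k$ in that subsequence.
\item For each $m$ and all large $k$, every $I\in V(G_k)$ has $T_m(I)\se T_m(x)$ for some $x\in S$.
\item Suppose that $S$ satisfies \textup{(P)}, and that some $G_k$ has $O(\lambda^n)$ paths of length $n$, with $\lambda<d$. Then $G_k$ satisfies \textup{(P)} for all large $k$.
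\end{enumerate}
\end{lemma}

\begin{proof}
If $|v|\leq m$ and $xv\notin S$, then some suffix of $xv$ is not a block. For large $k$ it is a suffix of $I_kv$ of length at most $k$, so $v\notin T_m(I_k)$. There are finitely many $v$, which proves (1). Compactness then gives (2).

For (3), the growth bound gives (P) for all $n$ beyond some fixed $n_0$, in that $G_k$ and all later ones. For each $n\leq n_0$, the finite set of points of least period $n$ in $X^-_{G_k}$ eventually equals that of $S$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm-sep} and \ref{thm-crit}}\label{subsec-reduce}

In a $d$-separable graph, comparing a vertex with itself shows that at most $d^m/2$ paths of length $m$ leave it. So in both cases of Theorem \ref{thm-graph},
\begin{equation}\label{eq-growth}
G\text{ has }O(\lambda^n)\text{ paths of length }n,\text{ for some }\lambda<d .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-sep}]
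Suppose that (P) holds. By Lemma \ref{lemma-approx}(2), $G_k$ is $d$-separable for large $k$. By \eqref{eq-growth} and Lemma \ref{lemma-approx}(3), we may assume that it satisfies (P). Apply Theorem \ref{thm-graph} and Lemma \ref{lemma-two-sided}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-crit}]
Let $\varphi$ be an embedding, and let $x,x'$ be full. Any two sets of $D$ letters intersect, so $x$ and $x'$ have one-symbol extensions whose images end in the same letter. These extensions are again full. Repeating this, and using the uniform continuity of $\varphi^{-1}$, we see that $x$ and $x'$ can meet.

Conversely, assume both conditions. By Lemma \ref{lemma-approx}(2), some $G_r$ has out-degrees at most $D$, and then so does $G_k$ for $k\geq r$. By Lemma \ref{lemma-approx}(3), $G_k$ satisfies (P) for large $k$.

Call a vertex of $G_k$ \emph{full} if every vertex reachable from it, itself included, has out-degree $D$. By Lemma \ref{lemma-approx}(1), a limit of full vertices is a full point. So for large $k$, every full vertex has the same last $r$ symbols as some full point. Fix such a $k$.

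The extensions of a full vertex or a full point are among the paths in $G_r$ from its last $r$ symbols. By counting, they are all such paths. So full vertices and full points with the same last $r$ symbols have the same extensions. Since full points can meet, any two full vertices lead, by paths of equal length, to full vertices with the same last $r$ symbols. Appending a common word of length $k$ then takes them to the same vertex.

It follows that $G_k$ has at most one terminal strong component $C$ of constant out-degree $D$, and that $C$ is aperiodic if it exists. Colour $C$ by Theorem \ref{thm-road}, and extend to any colouring of $G_k$ by the same $D$ letters. Every vertex leads to $C$ or to a vertex of out-degree less than $D$. So for every vertex there is a word that takes it into $C$ or cannot be read from it. Treating the vertices one at a time, we obtain a single word such that every path with that colour word ends in $C$. If $C$ exists, append a synchronizing word for $C$. The result is synchronizing for $G_k$. Now apply Theorem \ref{thm-graph} and Lemma \ref{lemma-two-sided}.
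\end{proof}

\subsection{Proof of Theorem \ref{thm-sharp}}\label{subsec-examples}

\begin{proof}
(1) Let $G$ have vertex set $\Z/2n\Z$, with $n$ large. Draw $d$ edges from $i$ to $i+1$ for $1\leq i\leq n$, and one edge from $i$ to $i+1$ for $n<i<2n$. From $0$, draw $d-1$ edges to $1$ and one edge to $2$.

There are at most $d^{n+1}$ first-return loops at $0$, and their lengths are $2n$ and $2n-1$. So $X_G^-$ is mixing and has no period less than $2n-1$. The number of closed paths of length $j$ at $0$ is at most $d^{j(n+1)/(2n-1)}$. Thus $h(X_G^-)\leq\frac{n+1}{2n-1}\log d$, and $q_j(X_G^-)\leq jd^{2j/3}$ once $n\geq5$. For large $n$ this gives (P) and the entropy bound.

The pairs $(i,i+n)$ form a trap. Indeed, one member of each pair lies in $\{1,\dots,n\}$, so it uses all $d$ letters on edges to its successor. The other member has at least one edge to its successor. Apply Proposition \ref{prop-trap}.

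(2) Let $G$ have vertex set $\Z/p\Z$, for a large prime $p$, with edges from $i$ to $i+2^s$ for $0\leq s<D$. There are cycles of lengths $p$ and $p-1$, so $X_G^-$ is mixing. A closed path of length $j$ can exist only if $p\leq2^{D-1}j$. So $q_j(X_G^-)$ is zero for small $j$, and is at most $pD^j\leq 2^{D-1}jD^j$ otherwise. Since $D<d$, (P) holds for large $p$.

The differences $2^s-2^{s'}$, for $s\neq s'$, are distinct modulo $p$. Hence two distinct vertices have at most one common follower. Any two labellings share at least $2D-d\geq2$ letters, so some shared letter leads to distinct vertices. The set of all pairs of distinct vertices is therefore a trap.
\end{proof}

\section{Proof of Theorem \ref{thm-graph}}\label{sec-constr}

We label most edges by a fixed colouring $c$. At sparse times the encoder sends a signal that reveals its position. Along long periodic stretches it copies a prescribed periodic sequence instead.

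\subsection{Images of periodic points}

In case (I), let $m$ be as in the definition of separability. Let $c$ be any colouring, let $a$ be any letter, and put $\ell=2m$.

In case (II), write $A=\{0,\dots,D-1\}\cup\{1^*,\dots,(D-1)^*\}$, and call these letters \emph{plain} and \emph{starred} respectively. Let $c$ be the given colouring, by plain letters. Put $a=1^*$ and $\ell=1$.

\begin{lemma}\label{lemma-theta}
There are integers $J,n_1$ and a shift-commuting injection $\theta$ from the periodic points of $X_G$ into $A^\Z$ with the following property. If $z$ has least period at least $n_1$, then any $J$ consecutive letters of $\theta(z)$ contain $a^\ell$.
\end{lemma}

\begin{proof}
Take $\lambda$ as in \eqref{eq-growth}, with $\lambda>\sqrt d$, and choose $b>\ell$ with $d^{1-\ell/b}>\lambda$. For $n\geq b$, cut $[0,n)$ into $\lfloor n/b\rfloor$ intervals with lengths in $[b,2b)$. At least $d^{n(1-\ell/b)}$ words of length $n$ begin each interval with $a^\ell$, and at most $2d^{n/2}$ of them are proper powers. So for all $n$ beyond some $n_1$, these words give at least as many orbits of size $n$ as $X_G$ has. Use those orbits for $n\geq n_1$, and use (P) for $n<n_1$. Any $J\geq2b+\ell$ works.
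\end{proof}

In case (I), take $J$ to be a multiple of $m$. In case (II), choose a plain synchronizing word $w$ that has length at least $J$ and contains $0^{n_1}1$, and put $u=w^5$. Then
\begin{equation}\label{eq-avoid}
w\text{ does not occur in any }\theta(z).
\end{equation}
For periods at least $n_1$, this is because $w$ is plain. For smaller periods, it is because $0^{n_1}1$ has no period less than $n_1$.

To treat the cases together, we agree that in case (I) the words $w$ and $u$ never occur, and that $|w|=|u|=0$.

\subsection{Relabelling against a rival}

A \emph{walker} follows a path in $G$ that it does not control. Before each step it chooses a labelling at its current vertex, and it then emits the letter of the edge taken. Given its rule for choosing, its starting vertex and the letters emitted determine its path.

In case (I), every labelling is \emph{admissible}.

In case (II), admissibility depends on the preceding $|u|$ letters. Find the longest proper prefix of $u$ that is a suffix of those letters, and call the next letter $e$ of $u$ the \emph{expected} letter. If the expected letter is emitted $|u|$ times in a row, then an occurrence of $u$ ends during those steps. The \emph{alternative} for a colour $\gamma\neq e$ is the letter $((\gamma-e)\bmod D)^*$. A labelling is \emph{admissible} if it gives each edge either its colour or, when that colour is not $e$, the alternative for its colour. Thus, in case (II),
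\begin{equation}\label{eq-decode}
\text{an emitted letter and the $|u|$ letters before it determine the colour of the edge.}
\end{equation}
In particular, a plain letter is always the colour of its edge. In both cases, the labellings given by $c$ are admissible.

A \emph{rival} is either a fixed word, or a second walker with the same preceding letters, whose vertex and admissible labelling are revealed before each step.

\begin{lemma}\label{lemma-duel}
Let $k_0=m$ in case \textup{(I)}, and $k_0=|u|$ in case \textup{(II)}. Against any rival, a walker can choose admissible labellings for $k_0$ steps so that it does not emit the same $k_0$ letters as the rival, unless an occurrence of $u$ ends during those steps.
\end{lemma}

\begin{proof}
In case (I), suppose first that the rival is a walker. The pair of current vertices $(I,I')$ lies in the set $Z_m$ of Algorithm \ref{alg-sep}. In general, when $(I,I')\in Z_j$, take a matching that witnesses this. Give each matched edge at $I$ the letter that the rival has given to its partner. At most $d-|E_{I'}(G)|$ edges at $I$ are unmatched, so they can be given distinct letters that the rival does not use. If the two walkers now emit the same letter, their new pair lies in $Z_{j-1}$. Since $Z_0$ is empty, this cannot happen $m$ times in a row.

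A fixed word can be emitted by a walker that follows a cycle of $G$ and chooses its labellings accordingly. So the same argument covers it.

In case (II), consider a colour $\gamma\neq e$. At the current step the rival uses at most one of $\gamma$ and its alternative. Give our edge of colour $\gamma$, if there is one, a letter of these two that the rival does not use. Then only the expected letter can be shared. If this happens $|u|$ times in a row, an occurrence of $u$ ends.
\end{proof}

We call these $k_0$ steps a \emph{duel}.

\begin{lemma}\label{lemma-signal}
There are an integer $K\geq k_0$ and a rule, called the \emph{signal}, that chooses admissible labellings for $K$ steps. Its choices depend only on the starting vertex, the preceding $|u|$ letters, and the letters emitted so far. If no occurrence of $u$ ends during the signal, then the following hold.
\begin{enumerate}
\item The emitted word contains three disjoint subwords, none of which is the colour word of a path or a subword of any $\theta(z)$.
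\item Suppose that a second walker has the same preceding letters and emits the same $K$ letters. Suppose that it uses $c$ for $\delta\geq0$ steps and then begins the signal. Then $\delta=0$, and the two walkers start at the same vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
The walker will keep track of several hypothetical rivals, moving each according to the letters emitted. A rival that cannot emit those letters is discarded, and the walker uses $c$ during the duel reserved for it. Put $k_1=|V(G)|k_0$. A \emph{probe} consists of the following three parts, in order.
\begin{enumerate}[label=(\alph*)]
\item Place at each vertex a rival that uses $c$, and duel these rivals one after another. This takes $k_1$ steps.
\item For $J$ steps, avoid emitting $a^\ell$. In case (I), do so by repeated duels against the word $a^m$. In case (II), use $c$.
\item List the finitely many sequences in $A^\Z$ of period less than $n_1$, indexing time from the start of the probe. For each in turn, duel the word formed by its next $k_0$ letters.
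\end{enumerate}
Suppose that no occurrence of $u$ ends during the probe. Then the word emitted in (a) is not the colour word of a path. The word emitted in (b) is not a subword of $\theta(z)$ if $z$ has least period at least $n_1$. By (c), the whole word is not a subword of $\theta(z)$ if $z$ has smaller period. The signal begins with three probes, which gives (1).

Fix a total order on $V(G)$, and let $I$ be the starting vertex. The signal ends with one duel for each pair $(\delta,I')$ with $0\leq\delta<k_1$ and $I'\in V(G)$. The rival in this duel is at $I'$ when our signal starts, uses $c$ for $\delta$ steps, and then sends the signal itself. If $\delta=0$ and $I'\geq I$, we omit the rival and use $c$ instead.

This definition is not circular. Our labelling at step $j$ depends on the rival's labellings up to step $j-\delta$ of its signal. Either $\delta>0$, or the rival has a smaller starting vertex. So the signal is well defined by induction on $j$ and, for fixed $j$, on the starting vertex.

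To prove (2), note that $\delta\geq k_1$ is excluded by part (a) of the first probe, and that $0<\delta<k_1$ is excluded by the final duels. If $\delta=0$ and the starting vertices differ, then the walker with the larger one duels the other. So this too is excluded.
\end{proof}

\subsection{The sliding labelling}

Put $N=4K$. We use the Fine--Wilf theorem \cite{FW} in the following form: sequences of periods $n$ and $n'$ that agree in $n+n'$ consecutive places are equal. For a sequence $x\in E(G)^\Z$, call a time $s$ \emph{aperiodic} if $x_{[s-2N,s)}$ has no period less than $N$.

\begin{lemma}[Krieger's marker lemma \cite{Kri}]
There are an integer $L$ and a rule that decides from $x_{[s-L,s+L]}$ whether $s$ is a \emph{marker}, with the following properties. Markers are aperiodic, distinct markers are at least $N$ apart, and every aperiodic time is within $N$ of a marker.
\end{lemma}

\begin{proof}
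List the words of length $2N$ with no period less than $N$. For each in turn, mark every time at which it has just occurred, unless that time is at distance less than $N$ from a time marked at an earlier stage. Two occurrences of the same listed word are at least $N$ apart.
\end{proof}

A \emph{launch} of a path $x$ is a time $s+L+N$, where $s$ is a marker. Whether $t$ is a launch depends on boundedly many edges before $t$. The \emph{raw labelling} sends the signal on $[t,t+K)$ for each launch $t$, and uses $c$ at all other times. The $|u|$ raw letters before a launch are just colours, since $N\geq K+|u|$. So the raw labelling is a sliding labelling.

Put $M=L+4N$. Call a time $\tau$ \emph{special} for $x$ if all of the following hold:
\begin{enumerate}[label=(S\arabic*)]
\item $x_{[\tau-M,\tau)}$ has a period less than $N$;
\item the raw letters on $[\tau-M,\tau)$ are the colours of the corresponding edges;
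\item these letters do not contain $w$.
\end{enumerate}
At a special time, $x$ agrees on $[\tau-M,\tau)$ with a unique periodic path $z$ of least period less than $N$. We then use a labelling that gives the edge $z_\tau$ the letter $\theta(z)_\tau$, and that depends only on $x_{[\tau-M,\tau)}$. At all other times we use the raw labelling. This defines the final sliding labelling.

\begin{lemma}\label{lemma-special}
\leavevmode
\begin{enumerate}
\item No time within $N$ of a launch is special.
\item The special times in an interval of length at most $N$ are consecutive. The final letters at these times, apart from the last one, form a subword of some $\theta(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $s$ is a marker and $s+L\leq\tau\leq s+L+2N$, then $[\tau-M,\tau)$ contains $[s-2N,s)$. So (S1) fails, which proves (1).

For (2), let $\tau<\tau'\leq\tau+N$ be special. Their windows overlap in at least $2N$ places, so $x$ follows a single periodic path $z$ on $[\tau-M,\tau')$. The raw letters there are colours. They avoid $w$, since they are periodic and $M\geq N+|w|$. Hence every time in $[\tau,\tau')$ is special, and at each of them $x$ takes the edge of $z$.
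\end{proof}

\subsection{Injectivity}

Let $x,x'\in X_G$ have the same sequence $y$ of final letters. Call $t$ an \emph{anchor} if $x$ and $x'$ are at the same vertex at time $t$, and neither has a special time in $[t,t+M]$.

\begin{lemma}\label{lemma-anchor}
If $t$ is a launch of $x$, then there is an anchor within $N$ of $t$. In case \textup{(I)}, $t$ is also a launch of $x'$, and the two paths are at the same vertex at time $t$.
\end{lemma}

\begin{proof}
Suppose first that $u=w^5$ occurs in $y_{[t-2K,t+2K)}$, so that we are in case (II). By Lemma \ref{lemma-special}(1), $x$ has no special time during this occurrence. By Lemma \ref{lemma-special}(2) and \eqref{eq-avoid}, the special times of $x'$ during it meet at most two copies of $w$, and these are adjacent. So there are two adjacent copies of $w$ during which neither path has a special time.

Both paths have colour word $w$ along each of these copies. They are therefore at the same vertex at the time $t_0$ between the copies. For $t_0+|w|\leq\tau\leq t_0+M$, the window $[\tau-M,\tau)$ contains the second copy, so $\tau$ is not special for either path. Thus $t_0$ is an anchor.

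Now suppose that $u$ does not occur in $y_{[t-2K,t+2K)}$. We claim that $x'$ has a launch $t'$ with $|t-t'|<K$. If not, then on $[t,t+K)$ the path $x'$ uses $c$ except on one interval of special times, possibly empty. Consider the three subwords of $y_{[t,t+K)}$ given by Lemma \ref{lemma-signal}(1). At most one straddles the start of the special interval, and at most one contains its last time. A remaining subword is the colour word of a path or a subword of some $\theta(z)$. This is a contradiction.

By Lemma \ref{lemma-special}(1), both paths use the raw labelling within $3K$ of $t$. The path with the later launch uses $c$ between the two launches. No occurrence of $u$ ends during the earlier signal. So Lemma \ref{lemma-signal}(2) shows that $t'=t$ and that the paths are at the same vertex at that time.

Neither path has a special time in $[t,t+K]$. The word $y_{[t,t+K)}$ is not a colour word, so (S2) fails for both paths at all times in $[t+K,t+M]$. Thus $t$ is an anchor.
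\end{proof}

\begin{lemma}\label{lemma-forward}
If $t$ is an anchor, then $x_\tau=x'_\tau$ for all $\tau\geq t$.
\end{lemma}

\begin{proof}
We show by induction on $\tau\geq t$ that the two paths have the same edge and the same raw letter at time $\tau$. They are at the same vertex at time $\tau$. Moreover, $\tau$ is special for both or for neither. For $\tau\leq t+M$ this is part of the definition of an anchor, and for larger $\tau$ it follows from the inductive hypothesis.

If $\tau$ is special, then both paths use the same labelling, so they take the same edge. No signal is in progress, so both raw letters are the colour of that edge.

If $\tau$ is not special, then both raw letters equal $y_\tau$. In case (I), Lemma \ref{lemma-anchor}, applied to both paths, shows that they have the same launches and start each signal at the same vertex. They therefore use the same labelling at time $\tau$, and take the same edge. In case (II), the raw and final letters coincide during each signal and for $|u|$ steps before it. So by \eqref{eq-decode}, $y$ determines the colour at time $\tau$, and again the edges are equal.
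\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-graph}]
We must show that $x=x'$. If either path has launches at arbitrarily negative times, this follows from Lemmas \ref{lemma-anchor} and \ref{lemma-forward}.

Otherwise, neither path has an aperiodic time on some left half-line. By the Fine--Wilf theorem, $x$ and $x'$ agree on a left half-line with periodic paths $z$ and $z'$ of periods less than $N$. Far enough to the left, $y$ agrees with the colour sequence of $z$ if that sequence contains $w$, and with $\theta(z)$ if it does not. The same holds for $z'$.

By \eqref{eq-avoid}, the same alternative holds for $z$ and $z'$. In the first, $z=z'$ because $w$ is synchronizing and occurs arbitrarily far to the left. In the second, $z=z'$ because $\theta$ is injective. So $x$ and $x'$ agree on a left half-line. At a first disagreement they would use the same labelling and emit different letters. Hence $x=x'$.
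\end{proof}

\end{document}
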